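\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dbeta}{\mathrm{d}\beta}
\newcommand{\dbpi}{\mathrm{d}\beta\pi}
\newcommand{\ptwo}{\mathrm{p2}}
\newcommand{\dB}{\mathrm{dB}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\D}[1]{\mathtt{D}\langle #1\rangle}
\newcommand{\Lc}[1]{\mathtt{L}\langle #1\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Types}{\mathsf{Types}}
\newcommand{\J}{{\cap}J}
\newcommand{\Jw}{{\cap}J^{w}}
\newcommand{\Jp}{{\cap}J^{+}}
\newcommand{\ESw}{{\cap}ES^{w}}

\title{A Short Proof of the Quantitative Characterization of\\
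Strong Normalization for Generalized Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Espírito Santo, Kesner and Peyrot proved that a $\lambda$-term with generalized
applications is strongly normalizing for distant $\beta$-reduction exactly when
it is typable in their non-idempotent intersection type system, and that the
size of a type derivation bounds the length of reductions. We give a short,
self-contained proof of this theorem. It needs no inductive definition of strong
normalization and no distinction between erasing and non-erasing steps.
Soundness follows by reading derivations in a more permissive system.
Completeness follows from one structural induction on terms, which tracks their
sets of types. The same lemmas show that the translation into explicit
substitutions is faithful, and that the distant calculus has the same strongly
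normalizing terms as the calculus $\Lambda J$ of Joachimski and Matthes. This
last result no longer depends on any translation.
\end{abstract}

\section{Introduction}

The calculus $\Lambda J$ of Joachimski and Matthes~\cite{JM00,JM03} replaces
ordinary application by a ternary constructor $s(u,y.r)$, which applies $s$ to
$u$ and makes the result available in $r$ under the name $y$. An abstraction
inside such a continuation $r$ can be separated from its own argument, so
$\beta$-reduction alone gets stuck. In $\Lambda J$ a permutation rule $\pi$
moves the argument towards the abstraction. In the calculus $\lambda J_n$ of
Espírito Santo, Kesner and Peyrot~\cite{EKP24}, a single \emph{distant} rule
$\dbeta$ lets the two interact where they stand.

The main theorem of~\cite{EKP24} concerns a quantitative (non-idempotent
intersection) type system $\J$. It says that the typable terms are exactly the
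$\dbeta$-strongly normalizing ones, and that no reduction sequence from a term
is longer than the size of any of its type derivations.

The difficulty in proving it is erasure. When a step discards a subterm, the
environment loses the assumptions of that subterm, and this changes the types of
the enclosing abstractions. Thus both subject reduction and subject expansion
fail. The proof in~\cite{EKP24} establishes them for non-erasing steps. For the
remaining steps it introduces a strategy and an inductive predicate, proves that
the predicate coincides with strong normalization, derives recursive equations
for the maximal reduction length, and rebuilds derivations along the contexts of
the strategy, once in each direction.

We replace this development by two observations. The first is that soundness
does not require reducts to be typed in $\J$. It is enough to type them in a
larger system, in which resources may be left unused. There every step decreases
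the size of the derivation. This device is due to Bernadet and
Graham-Lengrand~\cite{BG13} in the case of ordinary application.

The second is that completeness needs only \emph{one} step that can be expanded,
and that the environment may be forgotten. Let $\T(t)$ be the set of types that
$t$ has in some environment. If the proper subterms of $t$ are typable, a direct
induction on $t$ shows that $t$ is typable or has a reduct $t'$ with
$\T(t')\subseteq\T(t)$. Hence there is no minimal untypable strongly normalizing
term.

Both arguments apply to $\Lambda J$ after one more case is checked in each. This
gives a direct proof that $\Lambda J$ and $\lambda J_n$ have the same strongly
normalizing terms. In~\cite{EKP24}, one of the two inclusions is obtained by a
round trip through explicit substitutions. No result of~\cite{EKP24}, and no
normalization theorem for another calculus, is assumed below.

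\paragraph{Plan of the paper.}
Section~\ref{s:calc} recalls the calculi. Section~\ref{s:types} contains the
whole proof of the main theorem (Theorem~\ref{t:main}). The next two sections
derive the companion theorems of~\cite{EKP24}: Section~\ref{s:es} treats explicit
substitutions and Section~\ref{s:equiv} treats permutations.
Section~\ref{s:concl} discusses related and future work.

\section{Calculi with Generalized Applications}\label{s:calc}

\subsection{Syntax}

Terms and distant contexts are given by:
\[
\textbf{(Terms)}\quad p,q,r,s,t,u ::= x \mid \lambda x.t \mid s(u,y.r)
\qquad
\textbf{(Distant contexts)}\quad \mathtt D ::= \diamond \mid s(u,y.\mathtt D)
\]
In $s(u,y.r)$ the variable $y$ is bound in $r$. We write $\D t$ for the result of
filling the hole $\diamond$ with $t$, and $\{u/x\}t$ for capture-avoiding
substitution. Terms are taken up to $\alpha$-conversion. Their bound variables
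are chosen distinct from each other and from the free ones.

\subsection{Operational Semantics}

We use five rules, all taken from~\cite{EKP24}:
\[
\begin{array}{rll}
(\lambda x.p)(u,y.r) & \mapsto_{\beta} & \{\{u/x\}p/y\}r\\
s(u,y.\lambda x.r) & \mapsto_{\ptwo} & \lambda x.s(u,y.r)\\
s(u,x.r)(u',y.r') & \mapsto_{\pi} & s(u,x.r(u',y.r'))\\
\D{\lambda x.p}(u,y.r) & \mapsto_{\dbeta} & \{\D{\{u/x\}p}/y\}r\\
\D{\lambda x.p}(u,y.r) & \mapsto_{\dbpi} & \D{\{\{u/x\}p/y\}r}
\end{array}
\]
By the variable convention, $\D{\{u/x\}p}=\{u/x\}\D p$. For a set of rules
$\mathcal R$, we write $\to_{\mathcal R}$ for its closure under all term
constructors, and $\SN(\mathcal R)$ for the set of terms from which every
$\to_{\mathcal R}$-sequence is finite. These relations are finitely branching, so
each term in $\SN(\mathcal R)$ has a maximal reduction length.

The calculus $\lambda J_n$ has the single rule $\dbeta$, and $\Lambda J$ has the
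rules $\beta$ and $\pi$. Of the five rules, only $\dbeta$ is needed before
Section~\ref{s:equiv}.

\section{Characterizing Strong Normalization by Quantitative Types}\label{s:types}

We present $\J$ together with a permissive variant, and then prove soundness and
completeness.

\subsection{The Typing Rules}

With $a$ ranging over base types and $I$ over finite sets, let
\[
\textbf{(Types)}\quad \sigma,\tau,\rho ::= a\mid \M\to\sigma
\qquad\qquad
\textbf{(Multisets)}\quad \M,\N,\A,\B ::= [\sigma_i]_{i\in I}
\]
Multiset union and inclusion are written $\sqcup$ and $\sqsubseteq$. An
\textbf{environment} maps variables to multisets, almost all of them empty. Union
$\uplus$ and inclusion $\sqsubseteq$ of environments are pointwise. The notation
$\Gamma;x{:}\M$ presupposes $\Gamma(x)=[\,]$. The \textbf{choice operator} is
given by $\#\M=\M$ if $\M\neq[\,]$, and $\#[\,]=[\rho]$, where the
\emph{witness} $\rho$ is any type, chosen anew at each use. The rules are:
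\[
\dfrac{}{x{:}[\sigma]\vdash x:\sigma}\ (\textsc{var})
\qquad
\dfrac{(\Gamma_i\vdash t:\sigma_i)_{i\in I}}
      {\biguplus_{i\in I}\Gamma_i\vdash t:[\sigma_i]_{i\in I}}\ (\textsc{many})
\qquad
\dfrac{\Gamma;x{:}\M\vdash t:\sigma}
      {\Gamma\vdash\lambda x.t:\M'\to\sigma}\ (\textsc{abs})
\]
\[
\dfrac{\Gamma\vdash s:\A\qquad \Delta\vdash u:\B\qquad
       \Lambda;y{:}[\tau_i]_{i\in I}\vdash r:\sigma}
      {\Gamma\uplus\Delta\uplus\Lambda\vdash s(u,y.r):\sigma}\ (\textsc{app})
\]
The two systems differ in their side conditions. The condition on (\textsc{app})
must hold for some family $(\M_i)_{i\in I}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & (\textsc{abs}) & (\textsc{app})\\ \hline
\J & \M'=\M & \A=\#[\M_i\to\tau_i]_{i\in I},\quad \B=\#\bigsqcup_{i\in I}\M_i\\
\Jw & \M'\sqsupseteq\M & \A\sqsupseteq[\M_i\to\tau_i]_{i\in I},\quad
      \B\sqsupseteq\bigsqcup_{i\in I}\M_i,\quad \A\neq[\,],\quad \B\neq[\,]
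\end{array}
\]
System $\J$ is that of~\cite{EKP24}. For convenience we allow $I=\emptyset$ in
(\textsc{many}). This adds no derivation of a sequent $\Gamma\vdash t:\sigma$,
since $\A$ and $\B$ are never empty. A term $t$ is \textbf{typable} if some such
sequent is derivable. Every $\J$-derivation is a $\Jw$-derivation.

The \textbf{size} of a derivation counts its rules other than (\textsc{many}). We
write $\Gamma\vdash^n t:\sigma$ when there is a derivation of size $n$. A
derivation of a multiset is just a family of derivations of types. Such families
can be merged and split, and their environments and sizes add up. Both systems
are \textbf{relevant}: by inspection of the rules, a variable that is not free in
the term is assigned $[\,]$.

The next two lemmas are standard in form, and hold in each system.

\begin{lem}[Substitution]\label{l:subst}
$\Gamma\vdash^k\{u/x\}t:\sigma$ if and only if there are derivations
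$\Lambda;x{:}\M\vdash^n t:\sigma$ and $\Delta\vdash^m u:\M$ with
$\Gamma=\Lambda\uplus\Delta$ and $k=n+m-|\M|$.
\end{lem}
\begin{proof}
By induction on $t$. For a given $t$, the statement extends from types to
multisets by merging and splitting families.

If $t=x$, then $\Lambda$ must be empty, $\M=[\sigma]$ and $n=1$, so both sides say
$\Gamma\vdash^k u:\sigma$. If $t$ is another variable, then $\M$ and $\Delta$ must
be empty and $m=0$, so both sides say $\Gamma\vdash^k t:\sigma$.

Otherwise $t$ and $\{u/x\}t$ have the same outermost constructor, and so the same
last rule. Apply the i.h.\ to each premise. From left to right, merge the
resulting families for $u$. From right to left, first split the family for $u$
according to the multisets that the premises assign to $x$. The variable bound by
the constructor differs from $x$ and is not free in $u$, so by relevance its
multiset is unchanged. The types of the premises are also unchanged. Hence the
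side condition still holds.
\end{proof}

\begin{lem}[Distance]\label{l:dist}
$\Gamma\vdash^n\D{\lambda x.p}:\sigma$ if and only if
$\Gamma\vdash^n\lambda x.\D p:\sigma$.
\end{lem}
\begin{proof}
By induction on $\mathtt D$, it suffices to compare $s(u,y.\lambda x.r)$ with
$\lambda x.s(u,y.r)$. A derivation for either term consists of derivations for
$s$, $u$ and $r$, followed by one (\textsc{abs}) and one (\textsc{app}). By
relevance the environments of $s$ and $u$ assign $[\,]$ to $x$, and the side
condition of (\textsc{app}) does not mention the type of the continuation. So the
two rules can be exchanged.
\end{proof}

\subsection{Soundness}

In this subsection all derivations are in $\Jw$. Write $t\succ t'$ if for every
derivation $\Gamma\vdash^n t:\sigma$ there is a derivation
$\Gamma'\vdash^{n'}t':\sigma$ with $\Gamma'\sqsubseteq\Gamma$ and $n'<n$. Define
$t\succeq t'$ in the same way with $n'\le n$.

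\begin{lem}\label{l:ctx}
The relations $\succ$ and $\succeq$ are closed under all term constructors.
\end{lem}
\begin{proof}
Suppose that an immediate subterm $t$ of a typed term is replaced by $t'$, where
$t\succeq t'$. The premise for $t$ is one derivation or a non-empty family of
them. Replace each by the corresponding derivation for $t'$. Types are unchanged,
and neither environments nor sizes grow. If $t\succ t'$, the total size strictly
decreases, because the family is non-empty. The multiset of the bound variable
may shrink, but the side conditions of $\Jw$ allow this: in (\textsc{abs}) keep
the same $\M'$, and in (\textsc{app}) pass to a subset of $I$.
\end{proof}

\begin{lem}[Subject reduction]\label{l:sr}
If $t\to_{\dbeta}t'$, then $t\succ t'$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:ctx} we may assume $t=\D{\lambda x.p}(u,y.r)$ and
$t'=\{\{u/x\}\D p/y\}r$. A derivation of size $n$ for $t$ has premises
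\[
\Gamma\vdash\D{\lambda x.p}:\A,\qquad \Delta\vdash u:\B,\qquad
\Lambda;y{:}[\tau_i]_{i\in I}\vdash r:\sigma .
\]
By the side condition, the first family has distinct members $\Phi_i$ of types
$\M_i\to\tau_i$, and the second has disjoint subfamilies $\Psi_i$ of types $\M_i$,
for $i\in I$. Let $\Gamma_i$ be the environment of $\Phi_i$. Apply
Lemma~\ref{l:dist} to $\Phi_i$ and remove the final (\textsc{abs}). This leaves a
smaller derivation of $\Gamma_i;x{:}\N_i\vdash\D p:\tau_i$ with
$\N_i\sqsubseteq\M_i$. Lemma~\ref{l:subst}, used with a subfamily of $\Psi_i$ of
type $\N_i$, gives $\{u/x\}\D p$ the type $\tau_i$. Used again with the third
premise, it gives $t'$ the type $\sigma$.

Each derivation in the premises has been used at most once. So the new
environment is included in $\Gamma\uplus\Delta\uplus\Lambda$, and the new size is
at most $n-1$.
\end{proof}

\subsection{Completeness}\label{s:compl}

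In this subsection all derivations are in $\J$. Let $\Types$ be the set of all
types. For $X,Y\subseteq\Types$, define
\begin{align*}
\T(t)&=\{\sigma\mid\Gamma\vdash t:\sigma\text{ for some }\Gamma\},\\
\T(t\mid y\in X)&=\{\sigma\mid\Gamma\vdash t:\sigma
   \text{ for some $\Gamma$ with all elements of $\Gamma(y)$ in }X\},\\
X\cdot Y&=\{\tau\mid(\M\to\tau)\in X\text{ for some $\M$ with all elements in }Y\}.
\end{align*}
These sets are monotone in $X$ and $Y$, and $\T(t\mid y\in\Types)=\T(t)$. Taking
$\M=[\,]$ shows that $\Types\cdot Y=\Types$.

\begin{lem}\label{l:laws}\mbox{}
\begin{enumerate}
\item $\T(s(u,y.r))\subseteq\T(r\mid y\in\T(s)\cdot\T(u))$, with equality if $s$
and $u$ are typable.
\item $\T(\{\{u/x\}q/y\}r)\subseteq\T(r\mid y\in\T(\lambda x.q)\cdot\T(u))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In an instance of (\textsc{app}), each $\M_i\to\tau_i$ is in $\T(s)$ and each
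element of $\M_i$ is in $\T(u)$. This gives the inclusion. Conversely, let
$\Lambda;y{:}[\tau_i]_{i\in I}\vdash r:\sigma$ with every
$\tau_i\in\T(s)\cdot\T(u)$. Choose multisets $\M_i$ of elements of $\T(u)$ with
$(\M_i\to\tau_i)\in\T(s)$. Form $\A$ and $\B$ as the side condition prescribes,
taking any witnesses from the non-empty sets $\T(s)$ and $\T(u)$ respectively.
Then (\textsc{many}) derives $s:\A$ and $u:\B$ in some environments, and
(\textsc{app}) applies.

(2) Let $\sigma$ belong to the left-hand side. Lemma~\ref{l:subst} gives
$\Lambda;y{:}[\tau_i]_{i\in I}\vdash r:\sigma$ with every
$\tau_i\in\T(\{u/x\}q)$. For each $i$, it then gives
$\Gamma_i;x{:}\M_i\vdash q:\tau_i$ with all elements of $\M_i$ in $\T(u)$. By
(\textsc{abs}), $\tau_i\in\T(\lambda x.q)\cdot\T(u)$.
\end{proof}

The following lemma is the key step.

\begin{lem}[Progress]\label{l:prog}
If all proper subterms of $t$ are typable, then at least one of the following
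holds:
\begin{itemize}
\item[\textup{(a)}] $\T(t)=\Types$;
\item[\textup{(b)}] $t=\D{\lambda x.p}$ and $\T(t)=\T(\lambda x.p)\neq\emptyset$;
\item[\textup{(c)}] $t\to_{\dbeta}t'$ for some $t'$ with $\T(t')\subseteq\T(t)$.
\end{itemize}
\end{lem}
\begin{proof}
By induction on $t$. A variable satisfies (a). An abstraction with a typable body
is typable, so it satisfies (b). Let $t=s(u,y.r)$. Since $s$ and $u$ are typable,
Lemma~\ref{l:laws}(1) gives
\begin{equation}\label{e:app}
\T(t)=\T(r\mid y\in\T(s)\cdot\T(u)).
\end{equation}
We apply the i.h.\ to $s$.
\begin{description}
\item[Case \textnormal{$s$ satisfies (a).}]
Then $\T(s)\cdot\T(u)=\Types$, so $\T(s(u,y.q))=\T(q)$ for \emph{every} term $q$,
by Lemma~\ref{l:laws}(1). Thus the distant context $s(u,y.\diamond)$ preserves
each of (a), (b) and (c). By the i.h., $r$ satisfies one of them, and so does
$t$.

\item[Case \textnormal{$s=\D{\lambda x.p}$ satisfies (b).}]
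Then $t\to_{\dbeta}t'=\{\{u/x\}\D p/y\}r$. By Lemma~\ref{l:dist},
$\T(\lambda x.\D p)=\T(s)$. So Lemma~\ref{l:laws}(2) with $q=\D p$, together
with~\eqref{e:app}, gives $\T(t')\subseteq\T(t)$. This is (c).

\item[Case \textnormal{$s$ satisfies (c), with reduct $s'$.}]
Then $t\to_{\dbeta}t'=s'(u,y.r)$. Lemma~\ref{l:laws}(1), monotonicity
and~\eqref{e:app} give
$\T(t')\subseteq\T(r\mid y\in\T(s')\cdot\T(u))\subseteq\T(t)$. This is
(c).\qedhere
\end{description}
\end{proof}

\begin{lem}[Completeness]\label{l:compl}
Every $t\in\SN(\dbeta)$ is typable.
\end{lem}
\begin{proof}
By lexicographic induction on the maximal reduction length of $t$ and the size of
$t$. By the i.h., all proper subterms and all one-step reducts of $t$ are typable.
So Lemma~\ref{l:prog} applies, and each of its alternatives gives
$\T(t)\neq\emptyset$.
\end{proof}

\begin{thm}[Characterization]\label{t:main}
A term $t$ is $\J$-typable if and only if $t\in\SN(\dbeta)$. If
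$\Gamma\vdash^n t:\sigma$ in $\J$, then every $\dbeta$-reduction sequence from $t$
has fewer than $n$ steps.
\end{thm}
\begin{proof}
A $\J$-derivation of size $n$ is a $\Jw$-derivation. By Lemma~\ref{l:sr}, a term
reached from $t$ in $k$ steps has a $\Jw$-derivation of size at most $n-k$. Such a
size is positive, so $k<n$. This proves the bound and one implication. The other
implication is Lemma~\ref{l:compl}.
\end{proof}

\section{Faithfulness with Respect to Explicit Substitutions}\label{s:es}

We now show that the translation of~\cite{EKP24} into explicit substitutions (ES)
reflects and preserves strong normalization.

\subsection{The Translation}

The terms, list contexts and rules of the target calculus are:
\begin{gather*}
P,Q::=x\mid\lambda x.P\mid PQ\mid[Q/x]P
\qquad\qquad \mathtt L::=\diamond\mid[Q/x]\mathtt L\\
\Lc{\lambda x.P}\,Q\mapsto_{\dB}\Lc{[Q/x]P}
\qquad\qquad [Q/x]P\mapsto_{\sub}\{Q/x\}P
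\end{gather*}
Here $[Q/x]P$ binds $x$ in $P$. With $y^l$ and $y^r$ fresh, the translation is
\[
x^\star=x,\qquad(\lambda x.t)^\star=\lambda x.t^\star,\qquad
s(u,y.r)^\star=[s^\star/y^l][u^\star/y^r]\{y^ly^r/y\}r^\star .
\]
An induction on $t$ gives $(\{u/x\}t)^\star=\{u^\star/x\}t^\star$.

\begin{lem}\label{l:sim}
If $t\to_{\dbeta}t'$, then $t^\star\to^+_{\dB,\sub}t'^\star$.
\end{lem}
\begin{proof}
Reduction in the target is closed under constructors and stable under
substitution, so it suffices to treat a root step. Let $t=s(u,y.r)$ with
$s=\D{\lambda x.p}$, and let $q=\{u/x\}\D p$. Each layer of $\mathtt D$ translates
to a substitution followed by two explicit substitutions. So, by induction on
$\mathtt D$, there are $\mathtt L$ and $P$ with $s^\star=\Lc{\lambda x.P}$ and
$\D p^\star=\Lc P$. Therefore
\[
s^\star u^\star\to_{\dB}\Lc{[u^\star/x]P}\to_{\sub}\Lc{\{u^\star/x\}P}=q^\star,
\]
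and $t^\star\to^2_{\sub}\{s^\star u^\star/y\}r^\star
\to^*_{\dB,\sub}\{q^\star/y\}r^\star=t'^\star$.
\end{proof}

\subsection{Preservation of Strong Normalization}

Let $\ESw$ have the rules (\textsc{var}), (\textsc{many}) and (\textsc{abs}) of
$\Jw$, and the following two rules, both with side condition
$\M\sqsubseteq\B\neq[\,]$:
\[
\dfrac{\Gamma\vdash P:\M\to\sigma\qquad\Delta\vdash Q:\B}
      {\Gamma\uplus\Delta\vdash PQ:\sigma}\ (\to_e)
\qquad\qquad
\dfrac{\Gamma;x{:}\M\vdash P:\sigma\qquad\Delta\vdash Q:\B}
      {\Gamma\uplus\Delta\vdash[Q/x]P:\sigma}\ (\textsc{es})
\]

\begin{lem}\label{l:essound}
Every $\ESw$-typable term is in $\SN(\dB,\sub)$.
\end{lem}
\begin{proof}
Define $\succ$ for $\ESw$ as before. The new rules add up environments, type each
subterm at least once, and remain applicable when the multiset of the bound
variable shrinks. So the proofs of Lemmas~\ref{l:subst} and~\ref{l:ctx} apply,
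and it suffices to show that root steps belong to $\succ$.
\begin{description}
\item[Case \textnormal{$\sub$.}]
Restrict the family for $Q$ from $\B$ to $\M$ and apply Lemma~\ref{l:subst}. The
rule (\textsc{es}) disappears.
\item[Case \textnormal{$\dB$.}]
The premises are $\Gamma\vdash\Lc{\lambda x.P}:\M\to\sigma$ and
$\Delta\vdash Q:\B$. The first comes from some $\Lambda;x{:}\N\vdash P:\sigma$,
with $\N\sqsubseteq\M\sqsubseteq\B$, by (\textsc{abs}) followed by one
(\textsc{es}) for each layer of $\mathtt L$. Replace this (\textsc{abs}) by an
(\textsc{es}) with second premise $\Delta\vdash Q:\B$. The rules for $\mathtt L$
still apply, because $\Delta$ assigns $[\,]$ to the variables bound by
$\mathtt L$. We obtain $\Gamma\uplus\Delta\vdash\Lc{[Q/x]P}:\sigma$ with one rule
fewer.\qedhere
\end{description}
\end{proof}

\begin{lem}\label{l:estyp}
If $t\in\SN(\dbeta)$, then $t^\star$ is $\ESw$-typable.
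\end{lem}
\begin{proof}
Let $\Jp$ be $\J$ with the condition on $\B$ changed to
$\B=\#\bigsqcup_{i\in I}\B_i$, where $\B_i=\#\M_i$. Thus each empty $\M_i$ gets
its own witness. Lemmas~\ref{l:subst} and~\ref{l:dist} do not depend on this
change. Section~\ref{s:compl} inspects (\textsc{app}) only in
Lemma~\ref{l:laws}(1), whose proof works for any number of witnesses. So
Lemma~\ref{l:compl} holds for $\Jp$, and $t$ is $\Jp$-typable.

We show by induction on $t$ that $\Gamma\vdash t:\sigma$ in $\Jp$ implies
$\Gamma\vdash t^\star:\sigma$ in $\ESw$. Variables and abstractions are immediate.
For $s(u,y.r)$, the i.h.\ gives $\Gamma\vdash s^\star:\A$,
$\Delta\vdash u^\star:\B$ and $\Lambda;y{:}[\tau_i]_{i\in I}\vdash r^\star:\sigma$.
Rule $(\to_e)$ derives $y^l{:}[\M_i\to\tau_i];y^r{:}\B_i\vdash y^ly^r:\tau_i$ for
each $i$. By substitution,
\[
\Lambda;\ y^l{:}[\M_i\to\tau_i]_{i\in I};\ y^r{:}\textstyle\bigsqcup_{i\in I}\B_i
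\ \vdash\ \{y^ly^r/y\}r^\star:\sigma .
\]
Two uses of (\textsc{es}), with $u^\star:\B$ and then $s^\star:\A$, conclude.
\end{proof}

\begin{rem}
The additional witnesses are needed in this induction. A lemma
of~\cite[\S5.2]{EKP24} states that the translation preserves the sequents of $\J$
itself, with a subsystem of $\ESw$ as target. That statement is too strong. In
$\J$, the term $t=f(g,y.y(y,z.z))$ has type $\tau$ in the environment
$f{:}[\,[\,]\to[\tau]\to\tau,\ [\,]\to\tau\,];\ g{:}[\rho]$. But $y^r$ occurs
twice in $t^\star$ and every occurrence must be typed, so any environment for
$t^\star$ gives $g$ a multiset of size at least two. The theorem deduced there
from that lemma is nevertheless true.
\end{rem}

\begin{thm}[Faithfulness]\label{t:faith}
$t\in\SN(\dbeta)$ if and only if $t^\star\in\SN(\dB,\sub)$.
\end{thm}
\begin{proof}
Use Lemmas~\ref{l:estyp} and~\ref{l:essound} from left to right, and
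Lemma~\ref{l:sim} from right to left.
\end{proof}

\section{Strong Normalization with Permutations}\label{s:equiv}

We finally extend soundness and completeness to the other rules of
Section~\ref{s:calc}.

\subsection{Soundness for Permutations}

\begin{lem}\label{l:perm}
If $t\to_{\pi,\ptwo}t'$, then $t\succeq t'$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:ctx} it suffices to treat root steps. For $\ptwo$, use
Lemma~\ref{l:dist}. For $\pi$, take a $\Jw$-derivation for $s(u,x.r)(u',y.r')$. Its
first premise is a family of $k\geq1$ derivations of $s(u,x.r):\rho_j$, with
premises
\[
\Gamma_j\vdash s:\A_j,\qquad\Delta_j\vdash u:\B_j,\qquad
\Lambda_j;x{:}\N_j\vdash r:\rho_j\qquad(1\le j\le k).
\]
The derivations for $r$ form a family of the same type $[\rho_j]_j$ as that first
premise. With the original premises for $u'$ and $r'$, rule (\textsc{app})
therefore types $r(u',y.r')$. By relevance, $x$ is assigned $\bigsqcup_j\N_j$. Now
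apply (\textsc{app}) with the merged families $s:\bigsqcup_j\A_j$ and
$u:\bigsqcup_j\B_j$. Its side condition is the union of the $k$ original ones. The
environment and the type are unchanged, and $k+1$ rules have been replaced by two.
\end{proof}

\begin{lem}\label{l:term}
There is no infinite $\to_{\pi,\ptwo}$-sequence.
\end{lem}
\begin{proof}
Let $\mu(x)=2$, $\mu(\lambda x.t)=\mu(t)+1$ and
$\mu(s(u,y.r))=\mu(s)(\mu(u)+\mu(r))$. This integer is at least $2$ and is
strictly increasing in the value of each subterm. A root $\ptwo$-step lowers it by
$\mu(s)-1$, and a root $\pi$-step by $\mu(s)\mu(u)(\mu(u')+\mu(r')-1)$.
\end{proof}

\subsection{Completeness for $\Lambda J$ and the Equivalence}

\begin{lem}\label{l:complpi}
Every $t\in\SN(\dbpi)$ is $\J$-typable.
\end{lem}
\begin{proof}
It suffices to prove Lemma~\ref{l:prog} with $\dbpi$ in place of $\dbeta$, and
then argue as in Lemma~\ref{l:compl}. A redex is contracted only in the case where
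$t=s(u,y.r)$ and $s=\D{\lambda x.p}$ satisfies (b), so that
$\T(s)=\T(\lambda x.p)$. Iterating the inclusion of Lemma~\ref{l:laws}(1) gives
$\T(\D q)\subseteq\T(q)$ for every $q$. Hence, by Lemma~\ref{l:laws}(2)
and~\eqref{e:app},
\[
\T(\D{\{\{u/x\}p/y\}r})\subseteq\T(\{\{u/x\}p/y\}r)
\subseteq\T(r\mid y\in\T(\lambda x.p)\cdot\T(u))=\T(t).\qedhere
\]
\end{proof}

\begin{thm}[Equivalence]\label{t:equiv}
The set of $\J$-typable terms is equal to each of
\[
\SN(\dbeta),\qquad\SN(\dbpi),\qquad\SN(\beta,\ptwo),\qquad\SN(\beta,\pi),\qquad
\SN(\beta,\pi,\ptwo).
\]
If $\Gamma\vdash^n t:\sigma$ in $\J$, then every $(\beta,\pi,\ptwo)$-reduction
sequence from $t$ has fewer than $n$ $\beta$-steps.
\end{thm}
\begin{proof}
Every $\beta$-step is a $\dbeta$-step, so the bound follows from
Lemmas~\ref{l:sr} and~\ref{l:perm}. With Lemma~\ref{l:term}, it shows that typable
terms are in $\SN(\beta,\pi,\ptwo)$. A $\dbeta$-step is a sequence of
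$\ptwo$-steps followed by a $\beta$-step, and a $\dbpi$-step is a sequence of
$\pi$-steps followed by a $\beta$-step. Hence
\[
\SN(\beta,\pi,\ptwo)\subseteq\SN(\beta,\ptwo)\subseteq\SN(\dbeta),
\qquad
\SN(\beta,\pi,\ptwo)\subseteq\SN(\beta,\pi)\subseteq\SN(\dbpi).
\]
Lemmas~\ref{l:compl} and~\ref{l:complpi} close the two cycles of inclusions.
\end{proof}

In particular, $\J$ characterizes strong normalization in $\Lambda J$, and by
Theorem~\ref{t:faith} the translation $(\cdot)^\star$ is faithful for $\Lambda J$
too.

\section{Conclusion}\label{s:concl}

\paragraph{Contributions.}
Theorems~\ref{t:main} and~\ref{t:faith} are due to Espírito Santo, Kesner and
Peyrot~\cite{EKP24}, as are the parts of Theorem~\ref{t:equiv} about
$(\beta,\ptwo)$ and $(\beta,\pi)$. The contribution here is the proof.
Lemmas~\ref{l:ctx} and~\ref{l:sr} replace their two subject reduction lemmas and
their analysis of maximal reduction lengths. Lemmas~\ref{l:laws}
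and~\ref{l:prog} replace subject expansion and the nested inductions of their
completeness proof. The inductive characterization of~\cite[\S3]{EKP24} is not
needed, and Lemma~\ref{l:complpi} replaces the translations and admissibility
arguments of~\cite[\S6.2]{EKP24}. The proof also covers $\dbpi$ and the
combination of both permutations.

\paragraph{Related works.}
Non-idempotent intersection types go back to Gardner~\cite{Gar94}, and their use
to measure reduction to de Carvalho~\cite{dC07}. The choice operator appears in
Kesner and Vial~\cite{KV20}. Our soundness argument adapts that of Bernadet and
Graham-Lengrand~\cite{BG13}, who allow an inclusion in the abstraction rule and
prove subject reduction with a shrinking environment, for the $\lambda$-calculus
and for calculi with ES. Lemmas~\ref{l:subst}, \ref{l:dist} and~\ref{l:perm} have
counterparts in~\cite{EKP24}, the last one for root steps only.

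Strong normalization in $\Lambda J$ was characterized with idempotent types by
Matthes~\cite{Mat00}, and revisited by Espírito Santo, Iveti\'c and
Likavec~\cite{EIL12}, who obtain completeness for a sequent calculus from
expansion at the root. The induction of Lemma~\ref{l:compl}, and the fact that
neutral terms can be given any type, are classical; see~\cite{Kri93}. The
operation $X\cdot Y$ is the application of graph models~\cite{Eng81}, with
multisets in place of finite sets. Lemma~\ref{l:prog} is named after the progress
lemmas of syntactic type soundness. Its three alternatives correspond to the
neutral terms, answers and left-right steps of~\cite{EKP24}. Stating them as
properties of $\T(t)$ is what lets a single induction find the step and justify
its expansion.

\paragraph{Future work.}
The bound of Theorem~\ref{t:main} is not exact. Exact lengths of longest
reductions are obtained in~\cite{BG13} for ordinary application, and one may ask
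whether Lemma~\ref{l:prog} can be refined with sizes to obtain them for
$\lambda J_n$.

\end{document}
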